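\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{quoted}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\newcommand\cC{\mathscr{C}}
\newcommand\cD{\mathscr{D}}
\newcommand\cE{\mathscr{E}}
\newcommand\cK{\mathscr{K}}
\newcommand\cL{\mathscr{L}}
\newcommand\cP{\mathscr{P}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\cR{\mathscr{R}}
\newcommand\cS{\mathscr{S}}
\newcommand\cW{\mathscr{W}}
\newcommand\Epi{\mathsf{Epi}}
\newcommand\Bim{\mathsf{Bim}}
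\newcommand\sat{^{\mathsf s}}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator*{\colim}{colim}

\title{Giraud Theorems for $\infty$-Quasitopoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an intrinsic characterization of the $\infty$-quasitopoi of Gepner and Kock.
A presentable $\infty$-category is an $\infty$-quasitopos if and only if its colimits are universal and its groupoids are effective up to a map which is both monic and epic.
Requiring only an epimorphism characterizes the categories of separated objects for modalities that need not be left-exact.
The latter are also exactly the presentable locally cartesian closed $\infty$-categories in which every diagonal is classified by a univalent map.
\end{abstract}

\setcounter{tocdepth}{2}
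\tableofcontents

\section{Introduction}

Giraud's theorem recognizes a category of sheaves without reference to a site.
Categories of \emph{separated} objects can be recognized in the same way.
A Grothendieck quasitopos is the category of objects of a Grothendieck topos which are separated for some topology, and three other descriptions of such categories are known.
They are the locally presentable categories which are quasitopoi in the sense of Penon \cite{Pen}, that is, locally cartesian closed with a classifier for strong monomorphisms.
By a theorem of Borceux and Pedicchio \cite{BP}, they are the locally presentable, locally cartesian closed categories whose strong equivalence relations are effective (see \cite[C2.2.13]{Joh} for both).
By a theorem of Garner and Lack \cite{GL}, they are the reflective subcategories of presheaf categories whose reflector preserves monomorphisms and pullbacks over objects of the subcategory.

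In higher category theory, Giraud's theorem has been extended to $\infty$-topoi \cite{TV,HTT} and to $n$-topoi \cite[Theorem 6.4.1.5]{HTT}.
Gepner and Kock \cite{GK} introduced $\infty$-quasitopoi as categories of separated objects.
They showed that these categories are presentable and locally cartesian closed, and that they carry canonical univalent families.
To our knowledge, no converse was known, so an $\infty$-quasitopos could only be recognized by exhibiting a presentation.
The classical answers cannot simply be transcribed.
The category of sets satisfies the axioms of Borceux and Pedicchio, read in the higher sense, and it is not an $\infty$-quasitopos.
The conditions of Garner and Lack do not even imply those axioms (Section~\ref{sec:GL}).

\bigskip

This paper has two main results.
\begin{enumerate}
\item We characterize $\infty$-quasitopoi by a single exactness condition on groupoids, and equivalently by descent or by univalence (Theorem~\ref{thm:lex}).
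\item We identify the larger class which the axioms of Borceux and Pedicchio define in the higher setting (Theorem~\ref{thm:modal}).
It contains the $\infty$-topoi, the $n$-topoi, the classical Grothendieck quasitopoi and the $\infty$-quasitopoi.
\end{enumerate}

\bigskip

From here on, \emph{category}, \emph{topos} and \emph{quasitopos} have their higher meaning, and the classical notions carry the prefix ``1-''.
A \emph{modality} is a factorization system $(\cL,\cR)$ whose left class is stable under base change.

\begin{quoted}{Definition~\ref{def:quasitopos}}
Let $(\cL,\cR)$ be a modality of small generation on a topos $\cP$.
An object $X$ is \emph{separated} if its diagonal $X\to X\times X$ belongs to $\cR$.
A category equivalent to the category of separated objects is a \emph{modal quasitopos}.
It is a \emph{quasitopos} if the modality can be chosen left-exact.
\end{quoted}

For a left-exact modality with reflector $L$, an object $X$ is separated precisely when $X\to LX$ is a monomorphism.
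The second notion is thus that of Gepner and Kock.
As in the classical theory, the ambient topos $\cP$ is arbitrary.

Every groupoid $G$ in a presentable category has a \emph{comparison map}
\[
c(G):G_1\longrightarrow G_0\times_{|G|}G_0 ,
\]
which is invertible exactly when $G$ is effective.
We call a map a \emph{bimorphism} if it is both a monomorphism and an epimorphism.
We call it \emph{closed} if it is right orthogonal to the bimorphisms, and \emph{strong} if it is right orthogonal to the epimorphisms.
A groupoid is closed, or strong, if the map $G_1\to G_0\times G_0$ is.

\begin{quoted}{Theorem~\ref{thm:lex}}\itshape
For a presentable category $\cC$ with universal colimits, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item $\cC$ is a quasitopos;
\item the map $c(G)$ is a bimorphism for every groupoid $G$;
\item every closed groupoid is effective;
\item the closed maps have descent;
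\item every closed map is a base change of a univalent map.
\end{enumerate}
\end{quoted}

\begin{quoted}{Theorem~\ref{thm:modal}}\itshape
For a presentable category $\cC$ with universal colimits, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item $\cC$ is a modal quasitopos;
\item the map $c(G)$ is an epimorphism for every groupoid $G$;
\item every strong groupoid is effective;
\item the strong maps have descent;
\item every strong map is a base change of a univalent map;
\item the diagonal of every map is a base change of a univalent map.
\end{enumerate}
\end{quoted}

Every modal quasitopos is presentable with universal colimits, so the standing hypothesis loses nothing.
Neither theorem has an axiom on coproducts.
In type-theoretic terms, condition (6) asks that each identity type belong to some univalent universe.
Table~\ref{table} places the two results next to the known theory of topoi.

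\begin{table}[htbp]
\centering
\caption{Three degrees of exactness}\label{table}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|}
\hline
 & \emph{Topos} & \emph{Quasitopos} & \emph{Modal quasitopos}\\ \hline
Modality & $\cR=$ all maps & left-exact & arbitrary\\ \hline
Comparison maps $c(G)$ & invertible & bimorphisms & epimorphisms\\ \hline
Descent holds for & all maps & closed maps & strong maps\\ \hline
Examples & sheaves & separated presheaves, frames & $n$-topoi, 1-quasitopoi\\ \hline
\end{tabular}
\end{table}

\medskip

The difficulty is to produce a presentation from the axioms.
As in the classical proof, we embed $\cC$ in the topos $\cP$ of sheaves on a generating subcategory.
The closure operator of the classical proof is replaced by a modality on $\cP$.
It has two kinds of generators: the epimorphisms (or the bimorphisms) of $\cC$, and the maps comparing a colimit in $\cP$ with the same colimit in $\cC$.
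We prove that $\cC$ is the category of separated objects \emph{before} knowing that this modality is left-exact.
That fact controls the diagonals of the generators of the second kind.
In the case of bimorphisms, left-exactness then follows from a criterion of Anel, Biedermann, Finster and Joyal \cite{ABFJ}, which only involves the diagonals of generators.

\medskip

Section~\ref{sec:sep} proves that the conditions are necessary, and much of its content has antecedents.
The description of the separated reflection is due to Christensen, Opie, Rijke and Scoccola \cite{CORS} in type theory; see \cite{Ver,ABFJ3} for topoi.
For left-exact modalities, the universality of colimits and the existence of univalent families are in \cite{GK}.
We include proofs, since we need these facts for all modalities.
Section~\ref{sec:giraud} contains the converse implications, which are the main contribution.
Section~\ref{sec:app} deduces that both classes are closed under limits and gluing, and compares them with their classical counterparts.

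\section{Preliminaries}

\subsection{Conventions and notations}

Our reference for higher categories is \cite{HTT}.
A topos is always a Grothendieck $\infty$-topos, and $\cS$ is the category of spaces.
Initial and terminal objects are written $0$ and $1$.
A \emph{surjection} in a topos is an effective epimorphism.

The \emph{diagonal} and \emph{codiagonal} of a map $u:A\to B$ are
\[
\Delta u:A\to A\times_BA \qquad\text{and}\qquad \nabla u:B\sqcup_AB\to B ,
\]
and $\Delta X$ is the diagonal of $X\to 1$.
The map $u$ is a \emph{monomorphism} if $\Delta u$ is invertible, and an \emph{epimorphism} if $\nabla u$ is invertible.
Epimorphisms should not be confused with surjections.
We write $u\perp f$ for the unique lifting property.
Unwinding the definitions gives
\begin{equation}\label{eq:adj}
u\perp\Delta f\quad\Longleftrightarrow\quad\nabla u\perp f .
\end{equation}

A class of maps is \emph{saturated} if it contains the isomorphisms and is closed under composition and under colimits in the arrow category.
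We write $\Sigma\sat$ for the saturated class generated by $\Sigma$.
If $\Sigma$ is a set of maps in a presentable category, then $(\Sigma\sat,\Sigma^\perp)$ is a factorization system \cite[Proposition 5.5.5.7]{HTT}, said to be of \emph{small generation}.
We use the standard closure and cancellation properties of the two classes freely \cite[Proposition 5.2.8.6]{HTT}.

\subsection{Modalities}

Let $(\cL,\cR)$ be a modality on a topos $\cP$; the notion comes from \cite{RSS}.
We write $\cR[B]\subseteq\cP_{/B}$ for the full subcategory of maps in $\cR$, and $L:\cP\to\cR[1]$ for the reflector.
The modality is \emph{left-exact} if $\Delta(\cL)\subseteq\cL$.
We need the following results.

\begin{theorem}[{\cite[3.2.7, 3.2.18, 3.3.5, 3.3.9, 4.1.8, 4.1.9 and \S4.2]{ABFJ}}]\label{thm:known}
Let $\cP$ be a topos.
\begin{enumerate}[label={\rm(\alph*)}]
\item Suppose that every object of $\cP$ is a colimit of objects from a set $\mathscr G$, and that $\Sigma$ is a set of maps stable under base change along maps with domain in $\mathscr G$.
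Then $(\Sigma\sat,\Sigma^\perp)$ is a modality.
\item Both classes of a modality are \emph{local}: a map belongs to one of them as soon as its base changes along a jointly surjective family do.
\item For a modality $(\cL,\cR)$, the maps $u:A\to B$ with $u\in\cL$ and $\Delta u\in\cL$ form a saturated class.
For each of them, $u^*:\cR[B]\to\cR[A]$ is an equivalence.
\item A modality $(\Sigma\sat,\Sigma^\perp)$ is left-exact if and only if $\Delta(\Sigma)\subseteq\Sigma\sat$.
\item The left-exact modalities of small generation correspond, via $L$, to the accessible left-exact localizations of $\cP$.
Then $\cL$ is the class of maps inverted by $L$, and $f\in\cR$ if and only if the unit square $f\to Lf$ is cartesian.
\end{enumerate}
\end{theorem}

\subsection{Epimorphisms and coproducts}

In the rest of this section, $\cC$ is a presentable category with universal colimits.
Equivalently, $\cC$ is presentable and locally cartesian closed.
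We denote by $\Epi$ its class of epimorphisms and by $\Bim$ its class of \emph{bimorphisms}, the maps which are both monic and epic.

\begin{definition}[Regular, strong and closed maps]
A map is \emph{regular} if it is a base change of a diagonal $\Delta f$.
It is \emph{strong} if it belongs to $\Epi^\perp$, and \emph{closed} if it belongs to $\Bim^\perp$.
\end{definition}

\begin{lemma}\label{lem:epi}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item A map $u$ is an epimorphism if and only if $u\perp\Delta X$ for all $X$.
In particular, $\Epi$ is saturated.
\item Regular maps are strong, and strong maps are closed.
\item Let $\cD$ be $\Epi$ or $\Bim$.
Then $\cD$ is stable under base change, and $\cD\sat$ is generated by a subset of $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) follow from \eqref{eq:adj} and the Yoneda lemma.

(3) Diagonals commute with base change, and so do codiagonals because colimits are universal.
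This gives the stability.
The functors $\Delta$ and $\nabla$ on the arrow category are accessible, and $\cD$ is defined by the invertibility of one or both.
By \cite[Proposition 5.4.6.6]{HTT}, it spans an accessible subcategory with an accessible inclusion.
Hence some set of maps in $\cD$ generates all of $\cD$ under colimits.
\end{proof}

Coproducts in $\cC$ need not be disjoint, as the example of a frame shows.
However, they are always disjoint up to a bimorphism.
This is classical for 1-categories.

\begin{lemma}\label{lem:coprod}
Let $X=\bigsqcup_iK_i$ in $\cC$.
Each inclusion $K_i\to X$ is a monomorphism, and for $i\neq j$ the map $0\to K_i\times_XK_j$ is a bimorphism.
\end{lemma}

\begin{proof}
We first show that, in any category, if $A\sqcup B$ is terminal and there is a map $s:1\to A$, then $A$ is terminal.
Fix an object $Z$.
Restriction gives an equivalence
\[
(\alpha,\beta):\Map(1,Z)\longrightarrow\Map(A,Z)\times\Map(B,Z),
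\]
and $s^*\alpha\simeq\mathrm{id}$.
So $s^*\mathrm{pr}_1$ is the inverse equivalence, and $\mathrm{pr}_2\simeq\beta s^*\mathrm{pr}_1$.
If $\Map(A,Z)$ has a point, restricting this homotopy to that point shows that the identity of $\Map(B,Z)$ is constant.
Then $\Map(B,Z)$ is contractible and $\alpha$ is an equivalence.
If $\Map(A,Z)$ is empty, $\alpha$ is an equivalence too.
Thus $A\to1$ is invertible.

Now write $X=A\sqcup B$ with $A=K_i$.
For any $T\to X$, the terminal object of $\cC_{/T}$ is the coproduct of $A\times_XT$ and $B\times_XT$.
For $T=A$ the first summand has a section, so $A\times_XA\to A$ is invertible and $A\to X$ is monic.
For $T=K_i\times_XK_j$ both summands have sections, so $T\sqcup T\to T$ is invertible and $0\to T$ is epic.
It is monic because $0\times_T0=0$, by universality.
\end{proof}

\subsection{Groupoids, descent and univalence}

Let $G$ be a groupoid in $\cC$ \cite[Definition 6.1.2.7]{HTT}, with colimit $|G|$.
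Its \emph{anchor} $G_1\to G_0\times G_0$ factors as
\begin{equation}\label{eq:anchor}
G_1\xrightarrow{\ c(G)\ }G_0\times_{|G|}G_0\longrightarrow G_0\times G_0 ,
\end{equation}
where the second map is regular.
The groupoid is \emph{effective} if $c(G)$ is invertible.
It is \emph{strong}, or \emph{closed}, if its anchor is.

A cartesian transformation $E\to X$ of small diagrams is \emph{effective} if it is obtained by base change from a map $Z\to\colim X$.
By universality, we then have $Z=\colim E$.
A class of maps \emph{has descent} if every cartesian transformation with components in this class is effective.

A map $p:\tilde U\to U$ is \emph{univalent} if, for every $X$, pulling back $p$ defines a monomorphism from $\Map(X,U)$ to the groupoid core $(\cC_{/X})^\simeq$; see \cite{GK}.

\begin{lemma}\label{lem:univ}
The base changes of a univalent map have descent.
\end{lemma}

\begin{proof}
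A cartesian transformation $E\to X$ is a point of $\lim_i(\cC_{/X_i})^\simeq$.
If its components are base changes of $p$, it lies in the subspace $\lim_i\Map(X_i,U)=\Map(\colim X,U)$.
\end{proof}

\begin{lemma}\label{lem:eff}
Let $\cD$ be $\Epi$ or $\Bim$, and let $G$ be a groupoid with anchor in $\cD^\perp$.
Each of the following conditions implies that $G$ is effective:
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item $c(G)\in\cD$;
\item the base changes of the anchor have descent;
\item the anchor is a base change of a univalent map.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cancellation in \eqref{eq:anchor} gives $c(G)\in\cD^\perp$, and a map orthogonal to itself is invertible.

(2) We modify the d\'ecalage argument of \cite[\S6.1.3]{HTT} so that only the anchor is involved.
Consider the transformation $G_{n+1}\to G_n\times G_0$ given by the first $n+1$ vertices and the last vertex.
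The groupoid condition for $[n+1]=[n]\cup\{j,n+1\}$ says that this map is the base change of the anchor along the $j$-th vertex.
Hence the transformation is cartesian, and it is effective by hypothesis.
Its colimit is a map $G_0\to|G|\times G_0$.
In degree $0$ we obtain
\[
G_1=(G_0\times G_0)\times_{|G|\times G_0}G_0=G_0\times_{|G|}G_0 .
\]

(3) implies (2) by Lemma~\ref{lem:univ}.
\end{proof}

\begin{lemma}\label{lem:regdesc}
If every diagonal $\Delta f$ is a base change of a univalent map, then the regular maps have descent.
\end{lemma}

\begin{proof}
Let $f_i:M_i\to K_i$ be a small family of maps, with coproduct $f:M\to K$.
The inclusions $M_i\to M$ and $K_i\to K$ are monic by Lemma~\ref{lem:coprod}.
Therefore $\Delta f_i$ is the map $M_i\times_MM_i\to M_i\times_KM_i$, which is a base change of $\Delta f$.
So any small family of regular maps consists of base changes of a single diagonal, and hence of a single univalent map.
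Lemma~\ref{lem:univ} applies.
\end{proof}

\section{Separated objects}\label{sec:sep}

In this section, $(\cL,\cR)=(\Sigma\sat,\Sigma^\perp)$ is a modality of small generation on a topos $\cP$.

\subsection{The separated reflection}

\begin{definition}[Quasitopos]\label{def:quasitopos}
A map $f$ of $\cP$ is \emph{separated} if $\Delta f\in\cR$, and an object $X$ is \emph{separated} if $\Delta X\in\cR$.
We write $\Sep(\cP,\cR)$ for the full subcategory of separated objects.
A \emph{modal quasitopos} is a category equivalent to some $\Sep(\cP,\cR)$.
It is a \emph{quasitopos} if the modality can be chosen left-exact.
\end{definition}

\begin{examples}\label{ex}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Suppose the modality is left-exact.
By Theorem~\ref{thm:known}(e), $X$ is separated if and only if $X=X\times_{LX}X$, that is, if and only if $X\to LX$ is monic.
Taking $L=\mathrm{id}$ gives all topoi, and taking $L=1$ gives all frames.
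\item If $\cR$ is the class of $(n-2)$-truncated maps, the separated objects are the $(n-1)$-truncated ones.
So every $n$-topos is a modal quasitopos.
\end{enumerate}
\end{examples}

Let $\cW$ be the class of surjections $u$ of $\cP$ such that $\Delta u\in\cL$.

\begin{proposition}[compare \cite{CORS,Ver,ABFJ3}]\label{prop:sep}
The class $\cW$ and the class of separated maps form a modality of small generation.
For every $u:A\to B$ in $\cW$, the functor $u^*:\cR[B]\to\cR[A]$ is an equivalence.
\end{proposition}

\begin{proof}
By \eqref{eq:adj}, the separated maps form the class $(\nabla\Sigma)^\perp$.

Let $u:A\to B$ be in $\Sigma$, and put $P=B\sqcup_AB$.
The two sections $s_1,s_2:B\to P$ of $\nabla u$ are cobase changes of $u$, so they lie in $\cL$.
Hence $\nabla u$ is a surjection, and it lies in $\cL$ by cancellation.
The $s_i$ are jointly surjective, and so are their base changes along $\mathrm{pr}_1:P\times_BP\to P$.
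The base change of $\Delta\nabla u$ along the $i$-th of these maps is $s_i$.
By locality, $\Delta\nabla u\in\cL$.

It now follows from Theorem~\ref{thm:known}(c) that every $v\in(\nabla\Sigma)\sat$ is a surjection with $v,\Delta v\in\cL$, and that $v^*$ is an equivalence.
In particular $(\nabla\Sigma)\sat\subseteq\cW$.

Conversely, factor a map $u\in\cW$ as $A\xrightarrow{v}E\xrightarrow{f}B$, with $v\in(\nabla\Sigma)\sat$ and $f$ separated.
Then $\Delta u$ is the composite of $\Delta v$ and the map $A\times_EA\to A\times_BA$.
The latter map is in $\cL$ by cancellation.
It is the base change of $\Delta f$ along the surjection $A\times_BA\to E\times_BE$, so $\Delta f\in\cL\cap\cR$.
Thus $f$ is a surjective monomorphism, hence invertible.
This proves $\cW=(\nabla\Sigma)\sat$.
Finally, $\cW$ is stable under base change by its definition.
\end{proof}

\subsection{Exactness properties}

We put $\cQ=\Sep(\cP,\cR)$.
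By Proposition~\ref{prop:sep}, it is presentable and reflective in $\cP$, and the units of the reflection lie in $\cW$.
An object over a separated object is separated if and only if its structure map is separated.
This holds in particular when the structure map lies in $\cR$, because $\Delta(\cR)\subseteq\cR$.

\begin{proposition}\label{prop:nec}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item Colimits in $\cQ$ are universal.
\item The maps of $\cQ$ lying in $\cL$ are epimorphisms of $\cQ$, and the strong maps of $\cQ$ lie in $\cR$.
\item For every groupoid $G$ in $\cQ$, the map $c(G)$ lies in $\cL$.
\item The maps of $\cQ$ lying in $\cR$ have descent in $\cQ$.
Each of them is a base change of a univalent map of $\cQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A colimit in $\cQ_{/Y}$ is obtained by factoring the structure map of the colimit in $\cP_{/Y}$ as a map in $\cW$ followed by a separated map.
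Both steps commute with base change.

(2) The first claim follows from Lemma~\ref{lem:epi}(1).
Let $f$ be strong in $\cQ$, and factor it as $f=rl$ with $l\in\cL$ and $r\in\cR$.
The middle object is separated, so $l$ is an epimorphism of $\cQ$ and $l\perp f$.
Hence $f$ is a retract of $r$.

(3) Let $F$ be the colimit of $G$ in $\cP$, and let $\eta:F\to|G|$ be its reflection into $\cQ$.
Since $\cP$ is a topos, $G_1=G_0\times_FG_0$.
So $c(G)$ is a base change of $\Delta\eta$, which lies in $\cL$.

(4) Let $E\to X$ be a cartesian transformation in $\cQ$ with components in $\cR$.
By descent in $\cP$, it is the base change of a map over the colimit of $X$ in $\cP$, and this map lies in $\cR$ by locality.
By Proposition~\ref{prop:sep}, this map is in turn the base change of a map in $\cR$ over the colimit of $X$ in $\cQ$.
The domain of the last map is separated, which proves descent.

Now let $r:A\to B$ be a map of $\cQ$ lying in $\cR$.
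It is a base change of an object classifier of $\cP$ \cite[Theorem 6.1.6.8]{HTT}.
Restricting this classifier to the image $U$ of $B$ gives a univalent map $p:\tilde U\to U$ of $\cP$, and $p\in\cR$ by locality.
It remains to see that $U$, and hence $\tilde U$, is separated.

For any $T$, the space $\Map(T,U)$ is the subspace of $\cR[T]^\simeq$ consisting of the base changes of $p$.
Let $u:T'\to T$ be in $\cW$, so that $u^*:\cR[T]\to\cR[T']$ is an equivalence.
If $u^*q$ is a base change of $p$, then so is $q$: apply the proof of Lemma~\ref{lem:univ} to the \v Cech nerve of the surjection $u$.
Hence $\Map(T,U)\to\Map(T',U)$ is an equivalence, and $U$ is separated.
\end{proof}

\begin{proposition}\label{prop:bim}
Suppose that the modality is left-exact.
A map of $\cQ$ lies in $\cL$ if and only if it is a bimorphism of $\cQ$, and it lies in $\cR$ if and only if it is closed in $\cQ$.
\end{proposition}

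\begin{proof}
Let $u$ be a map of $\cQ$ lying in $\cL$.
It is epic by Proposition~\ref{prop:nec}(2), and monic because $\Delta u\in\cL\cap\cR$.

Conversely, the functor $L:\cQ\to\cR[1]$ is a left-exact left adjoint, so it preserves bimorphisms.
In the topos $\cR[1]$, a bimorphism $A\to B$ is invertible.
Indeed, its characteristic map agrees with the constant map ``true'' on $A$, and hence on $B$.
So the bimorphisms of $\cQ$ are inverted by $L$.

The second claim follows from the first, since $(\cL,\cR)$ restricts to a factorization system on $\cQ$.
\end{proof}

\section{Giraud theorems}\label{sec:giraud}

We fix a presentable category $\cC$ with universal colimits, and we let $\cD$ be either $\Epi$ or $\Bim$.
By Lemma~\ref{lem:epi}, the pair $(\cD\sat,\cD^\perp)$ is a factorization system on $\cC$.

\subsection{The enveloping topos}

Choose an uncountable regular cardinal $\kappa$ with the following properties, where $\cK\subseteq\cC$ is the subcategory of $\kappa$-compact objects:
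\begin{enumerate}[label=\roman*),nosep]
\item $\cC$ is $\kappa$-compactly generated;
\item $\cK$ is closed under finite limits;
\item the set $\cD_\kappa$ of maps of $\cK$ lying in $\cD$ generates $\cD\sat$.
\end{enumerate}
This is possible by \cite[Proposition 5.4.7.4]{HTT} and Lemma~\ref{lem:epi}(3).
The restricted Yoneda functor $y:\cC\to\PSh(\cK)$ is fully faithful.
Its image consists of the presheaves taking $\kappa$-small colimits to limits \cite[Corollary 5.3.5.4]{HTT}.
We write $a$ for its left adjoint and $\eta_F:F\to yaF$ for the unit.

\begin{lemma}[compare \cite{GK,GL}]\label{lem:units}
For $X\in\cC$ and presheaves $F,F'$ over $yX$, the canonical map $a(F\times_{yX}F')\to aF\times_XaF'$ is invertible.
\end{lemma}

\begin{proof}
Both sides preserve colimits in each variable, because colimits are universal in $\PSh(\cK)$ and in $\cC$.
They agree on representables, because $y$ preserves pullbacks and $ay\simeq\mathrm{id}$.
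\end{proof}

Let $J$ be the set of monomorphisms $S\to yK$, with $K\in\cK$, which are inverted by $a$.
By Lemma~\ref{lem:units}, it is stable under base change along maps of $\cK$.
The $J$-local presheaves therefore form a topos $\cP$, with a left-exact reflector $\sigma$ (Theorem~\ref{thm:known}(a), (d) and (e)).
This topos contains $y\cC$, and $a$ restricts to a left adjoint of $y:\cC\to\cP$.
Lemma~\ref{lem:units} remains valid in $\cP$, which is closed under limits.

\begin{lemma}\label{lem:surj}
For every $F\in\cP$, the unit $\eta_F$ is a surjection of $\cP$.
\end{lemma}

\begin{proof}
Let $I\subseteq yaF$ be the image of $\eta_F$ in $\PSh(\cK)$.
The map $aI\to aF$ is monic by Lemma~\ref{lem:units}.
It has a section, induced by $F\to I$, so it is invertible.
By Lemma~\ref{lem:units} again, the base change of $I\to yaF$ to any representable lies in $J$.
The map $I\to yaF$ is the colimit of these base changes, so $\sigma$ inverts it.
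Since $\sigma$ preserves surjections, $F=\sigma F\to\sigma I=yaF$ is one.
\end{proof}

We now define a modality on $\cP$.
Let $\Gamma$ be a set of representatives for the maps
\[
\colim_i\,yK_i\longrightarrow y\big(\colim_iK_i\big),
\]
where $(K_i)$ is a $\kappa$-small diagram in $\cK$ and the first colimit is taken in $\cP$.
Each of these maps is a unit $\eta_F$, and the $\Gamma$-local objects of $\cP$ are those of $y\cC$.
Put $\Sigma=\Gamma\cup y(\cD_\kappa)$.
This set is stable under base change along maps of $\cK$, by ii), Lemma~\ref{lem:epi}(3) and the universality of colimits in $\cP$ and $\cC$.
By Theorem~\ref{thm:known}(a), it generates a modality
\[
(\cL,\cR)=(\Sigma\sat,\Sigma^\perp).
\]
We write $\cW$ for the associated class of Proposition~\ref{prop:sep}.

\begin{lemma}\label{lem:classes}
Let $u:F\to yX$ be a map of $\cP$, with $X\in\cC$.
\begin{enumerate}[label={\rm(\arabic*)},nosep]
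\item $u\in\cR$ if and only if $u=y(r)$ for some $r\in\cD^\perp$.
\item $u\in\cL$ if and only if $a(u)\in\cD\sat$.
\end{enumerate}
In particular, every object $yX$ is separated.
\end{lemma}

\begin{proof}
The functor $a$ inverts $\Gamma$ and preserves colimits, so $a(\cL)\subseteq\cD\sat$.
By adjunction, $y(\cD^\perp)\subseteq\cR$.
Conversely, if $u\in\cR$, then $F$ is $\Gamma$-local because $yX$ is.
So $u=y(r)$ for some $r$, and $r\in\cD_\kappa^\perp=\cD^\perp$.
This proves (1).

For (2), use (1) to write the factorization of $u$ as $y(r)\circ l$.
Then $r\circ a(l)$ is the factorization of $a(u)$ in $\cC$.
Both conditions in (2) say that $r$ is invertible.

Finally, $\Delta(yX)=y(\Delta X)$, and $\Delta X\in\cD^\perp$ by Lemma~\ref{lem:epi}(2).
\end{proof}

\subsection{Representability of separated objects}

We give two sufficient conditions for the inclusion $y\cC\subseteq\Sep(\cP,\cR)$ to be an equality.

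\begin{proposition}\label{prop:rep1}
Suppose that every groupoid of $\cC$ with anchor in $\cD^\perp$ is effective.
Then $y\cC=\Sep(\cP,\cR)$.
\end{proposition}

\begin{proof}
Let $F$ be separated.
Choose a surjection $U\to F$, where $U=\bigsqcup_iyK_i$ is a coproduct in $\cP$.
Put $X=aU=\bigsqcup_iK_i$.

We claim that $\eta_U:U\to yX$ lies in $\cW$.
It is a surjection by Lemma~\ref{lem:surj}.
Its diagonal
\[
\Delta\eta_U:\ \bigsqcup_iyK_i\longrightarrow\bigsqcup_{i,j}y(K_i\times_XK_j)
\]
is the coproduct of the maps $yK_i\to y(K_i\times_XK_i)$ and of the maps $0\to y(K_i\times_XK_j)$ for $i\ne j$.
The former are invertible by Lemma~\ref{lem:coprod}.
By the same lemma, $a$ takes the latter to bimorphisms, so they lie in $\cL$ by Lemma~\ref{lem:classes}(2).
This proves the claim.

Since $F$ is separated, the map $U\to F$ extends along $\eta_U$ to a surjection $q:yX\to F$.
The map $yX\times_FyX\to y(X\times X)$ is a base change of $\Delta F$, so it lies in $\cR$.
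By Lemma~\ref{lem:classes}(1), and because $y\cC$ is closed under limits, the \v Cech nerve of $q$ is $yG$ for a groupoid $G$ of $\cC$ with anchor in $\cD^\perp$.

We have $F=\colim yG$, and hence $aF=|G|$.
The groupoid $G$ is effective by hypothesis, so $\eta_F$ induces an isomorphism from the \v Cech nerve of $q$ to that of $\eta_Fq$.
Both $q$ and $\eta_Fq$ are surjections, the second by Lemma~\ref{lem:surj}.
Taking colimits of the nerves shows that $\eta_F$ is invertible.
\end{proof}

\begin{proposition}\label{prop:rep2}
Let $\cD=\Epi$, and suppose that the regular maps of $\cC$ have descent.
Then $y\cC=\Sep(\cP,\cR)$.
\end{proposition}

\begin{proof}
It suffices to show that $\Delta\eta_F\in\cL$ for every $F\in\cP$.
Then $\eta_F\in\cW$ by Lemma~\ref{lem:surj}.
If $F$ is separated, $\eta_F$ is also a separated map, hence invertible.

Put $V=F\times_{yaF}F$ and $\delta=\Delta\eta_F:F\to V$.
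By Lemma~\ref{lem:units}, $a(\delta)$ is invertible.
By locality, it is enough to show that for each $g:yK\to V$, with $K\in\cK$, the base change $v:g^*F\to yK$ of $\delta$ lies in $\cL$.
By Lemmas~\ref{lem:classes}(2) and~\ref{lem:epi}(1), this means that $v\perp y(\Delta X)$ for every $X\in\cC$.

So fix a map $K\to X\times X$, and let $E\to yK$ be the corresponding base change of $y(\Delta X)$.
We must show that $\Map_{/yK}(yK,E)\to\Map_{/yK}(g^*F,E)$ is an equivalence.
Let $g_*$ be the right adjoint of $g^*$, and put $D=g_*E$.
The map in question is then
\begin{equation}\label{eq:sections}
\delta^*:\Map_{/V}(V,D)\longrightarrow\Map_{/V}(F,D).
\end{equation}

We first examine $D$ over a representable $h:yK'\to V$.
Put $M=g_*(yK\times yX)$.
As $g_*$ preserves limits, $D\to V$ is the base change of the diagonal of $M\to V$ along a section of $M\times_VM$.
Let $N=a(yK'\times_VyK)$.
For a map $T\to K'$ in $\cK$, Lemma~\ref{lem:units} gives natural equivalences
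\[
\Map_{/yK'}(yT,h^*M)=\Map(yT\times_VyK,\,yX)=\Map(T\times_{K'}N,\,X).
\]
So $h^*M$ is the image under $y$ of the exponential $(K'\times X)^N$ of $\cC_{/K'}$.
It follows that $h^*D=y(D_h)$ for a regular map $D_h\to K'$.

As $(K',h)$ ranges over the category of elements of $V$, the maps $D_h\to K'$ form a cartesian transformation in $\cC$.
The colimit of the objects $K'$ is $aV$.
By hypothesis, this transformation is obtained by base change from a map $Z\to aV$.
Taking colimits in $\cP$ gives $D=yZ\times_{yaV}V$.
Therefore \eqref{eq:sections} is the map
\[
a(\delta)^*:\Map_{/aV}(aV,Z)\longrightarrow\Map_{/aV}(aF,Z),
\]
which is an equivalence because $a(\delta)$ is invertible.
\end{proof}

\subsection{The characterizations}

\begin{theorem}\label{thm:lex}
For a presentable category $\cC$ with universal colimits, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)},nosep]
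\item $\cC$ is a quasitopos;
\item the map $c(G)$ is a bimorphism for every groupoid $G$;
\item every closed groupoid is effective;
\item the closed maps have descent;
\item every closed map is a base change of a univalent map.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2), (4) and (5) by Propositions~\ref{prop:nec} and~\ref{prop:bim}.
Each of these implies (3) by Lemma~\ref{lem:eff}.

\smallskip\noindent
(3)$\Rightarrow$(1).
Take $\cD=\Bim$.
By Proposition~\ref{prop:rep1}, we have $y\cC=\Sep(\cP,\cR)$.
It remains to show that the modality is left-exact.
By Theorem~\ref{thm:known}(d), we only need to check that $\Delta(\Sigma)\subseteq\cL$.

The maps in $y(\cD_\kappa)$ are monic, so their diagonals are invertible.
Each map in $\Gamma$ is a unit $\eta_F$ of the reflection onto $y\cC$.
We now know that this is the reflection onto the separated objects.
Hence $\eta_F\in\cW$ by Proposition~\ref{prop:sep}, and so $\Delta\eta_F\in\cL$.
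\end{proof}

\begin{theorem}\label{thm:modal}
For a presentable category $\cC$ with universal colimits, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item $\cC$ is a modal quasitopos;
\item the map $c(G)$ is an epimorphism for every groupoid $G$;
\item every strong groupoid is effective;
\item the strong maps have descent;
\item every strong map is a base change of a univalent map;
\item the diagonal of every map is a base change of a univalent map.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\cD=\Epi$.
Condition (1) implies (2), (4) and (5) by Proposition~\ref{prop:nec}.
Each of these implies (3) by Lemma~\ref{lem:eff}, and (3) implies (1) by Proposition~\ref{prop:rep1}.
Diagonals are strong, so (5) implies (6).
Finally, (6) implies (1) by Lemma~\ref{lem:regdesc} and Proposition~\ref{prop:rep2}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Limits and gluing}

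A functor between quasitopoi does not come with a functor between chosen presentations.
Closure properties are therefore hard to read from the definition.
They follow at once from condition (2) of our theorems, which mentions only colimits and finite limits.

\begin{proposition}\label{prop:cons}
Let $\cC$ be presentable, and let $\phi_i:\cC\to\cC_i$ be a jointly conservative family of cocontinuous left-exact functors.
If all the $\cC_i$ are quasitopoi, then so is $\cC$.
The same holds for modal quasitopoi.
\end{proposition}

\begin{proof}
Universality of colimits is the invertibility of certain maps built from colimits and pullbacks, so it passes from the $\cC_i$ to $\cC$.
The functors $\phi_i$ also commute with the formation of $c(G)$, of its diagonal and of its codiagonal.
Apply Theorem~\ref{thm:lex} or Theorem~\ref{thm:modal}.
\end{proof}

\begin{corollary}
Quasitopoi and modal quasitopoi are each closed under the following constructions:
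\begin{enumerate}[label={\rm(\arabic*)},nosep]
\item small limits of categories along cocontinuous left-exact functors;
\item the comma category $\cC_2\downarrow\phi$ of an accessible left-exact functor $\phi:\cC_1\to\cC_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases colimits and finite limits are computed componentwise, and the projections are jointly conservative.
Presentability follows from \cite[Propositions 5.5.3.13 and 5.4.6.6]{HTT}.
\end{proof}

\subsection{The topos of coarse objects}

Call an object $X$ \emph{coarse} if the map $X\to1$ is closed.

\begin{proposition}\label{prop:coarse}
Let $\cC$ be presentable with universal colimits, and suppose that every $c(G)$ is a bimorphism.
The coarse objects form a topos $\cE$, which is a left-exact localization of $\cC$, and the reflector inverts exactly the bimorphisms.
For every left-exact presentation $\cC\simeq\Sep(\cP,\cR)$, we have $\cR[1]\simeq\cE$.
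In particular, $\cC$ is a topos if and only if its bimorphisms are invertible.
\end{proposition}

\begin{proof}
A left-exact presentation exists by Theorem~\ref{thm:lex}.
For any such presentation, Proposition~\ref{prop:bim} identifies $\cR[1]$ with the coarse objects, and the maps of $\cC$ inverted by $L$ with the bimorphisms.
If these are all invertible, then $\cC=\cE$.
Conversely, bimorphisms in a topos are invertible, as recalled in the proof of that proposition.
\end{proof}

\subsection{Truncated categories}

The two classes of categories differ as soon as a truncation is imposed.

\begin{proposition}
A quasitopos whose mapping spaces are all $n$-truncated, for some finite $n\geq0$, is a frame.
\end{proposition}

\begin{proof}
Every object of the topos $\cE$ of coarse objects is $n$-truncated.
So the cocontinuous left-exact functor $\cS\to\cE$ inverts $S^{n+1}\to1$, and hence also $\Omega^{n+1}S^{n+1}\to1$.
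The set with two elements is a retract of $\Omega^{n+1}S^{n+1}$.
Thus $1\sqcup1=1$ in $\cE$, and $\cE$ is trivial because its coproducts are disjoint.
By Example~\ref{ex}\,a), the separated objects are then the subterminal objects of $\cP$.
\end{proof}

The category of sets illustrates this.
It is a modal quasitopos, but the comparison map of the group $\ZZ/2$ is $\ZZ/2\to1$, which is epic and not monic.

\begin{remark}
For 1-categories, Theorem~\ref{thm:modal} gives back the theorem of Borceux and Pedicchio.
In a 1-category the maps $X\sqcup X\to X$ are epic, so strong maps are monic.
A strong groupoid is then a strong equivalence relation.
In the presentation of Section~\ref{sec:giraud}, the class $\cR$ consists of monomorphisms, by Lemma~\ref{lem:classes}(1) and locality.
The modality therefore induces a universal closure operator on the 1-topos of $0$-truncated objects of $\cP$, and $\cC$ consists of the objects whose diagonal is closed for this operator.
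\end{remark}

\subsection{The conditions of Garner and Lack}\label{sec:GL}

We end by showing that the third classical characterization does not extend, even to modal quasitopoi.

\begin{proposition}
There is an accessible reflective subcategory $\cC\subseteq\cS$ whose reflector preserves monomorphisms and pullbacks over objects of $\cC$, and which is not a modal quasitopos.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}(a), the map $B\ZZ/2\to1$ generates a modality $(\cL,\cR)$ on $\cS$.
Put $\cC=\cR[1]$.
For $X\in\cC$ we have $\cC_{/X}=\cR[X]$.
The reflector $\cS_{/X}\to\cR[X]$ preserves products, because $\cL$ is stable under base change and composition.
This is the statement about pullbacks.

Since $B\ZZ/2$ is connected, $\cC$ is closed under coproducts in $\cS$.
The reflector therefore takes the inclusion of a summand to the inclusion of a summand, which means that it preserves monomorphisms.

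The group $G=\ZZ/2$ is a groupoid in $\cC$.
Its colimit is the reflection of $B\ZZ/2$, namely $1$, so $c(G)$ is the map $\ZZ/2\to1$.
The circle lies in $\cC$, because $\ZZ$ has no element of order $2$.
Applying $\Map(-,S^1)$ to $c(G)$ gives the diagonal $S^1\to S^1\times S^1$, which is not monic.
So $c(G)$ is not an epimorphism of $\cC$, and Theorem~\ref{thm:modal} concludes the proof.
\end{proof}

\end{document}
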